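# Constant Patience Minimizes Abandonment in Multiserver Queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** A customer who finds all servers busy waits for a limited time and then leaves. The mean of this patience time may be known when its distribution is not, and one would like to know how little abandonment is possible. Under first-come-first-served (FCFS) and Poisson arrivals, constant patience is known to be best when service is exponential or when there is one server. For earliest-deadline-first (EDF) scheduling with exponential service, the same statement is a conjecture of Kargahi and Movaghar.

We prove that constant patience is best for any number of servers, any service distribution, and any nonpreemptive policy that does not see service requirements in advance. The policy may idle and may know all future arrivals and deadlines. The comparison holds for the whole sequence of service starting times. We also compare nonconstant patience distributions. Under EDF with exponential service, abandonment is monotone in the increasing concave order. Under FCFS, the starting times are ordered for all arrival rates and service sequences if and only if the patience distributions are ordered by total time on test.

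## 1 Introduction

Many service systems lose the customers that they cannot reach in time. A caller hangs up, a patient leaves the waiting room, or a task in a real-time computer misses its deadline. Each arrival opens a window of time, and the system earns nothing from that arrival unless it acts before the window closes.

Two populations with the same mean patience can present very different windows. In one, everybody waits five minutes. In the other, most leave at once and a few wait for an hour. The second population has more urgent customers, but it also has flexible ones, whom a manager who knows the deadlines can save for a quiet moment. This raises three questions. Can clever scheduling make the second population easier to serve than the first? Does the answer depend on the number of servers or on the service distribution? Which pairs of patience distributions can be ranked?

Earlier answers concern FCFS models whose steady state can be computed. Mandelbaum and Zeltyn [15] showed that constant patience minimizes the abandonment probability in the M/M/$k$+G queue. Movaghar [17] obtained the corresponding result for exponential service with deadlines that run to the end of service. Inoue and Takine [9] treated the M/G/1+G queue, and showed that constant patience together with constant service is best there.

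No such solution is available for the M/G/$k$+G queue, whose abandonment probability is usually approximated [5, 6]. Less is known once the order of service changes. For a fixed patience distribution, EDF has well-known optimality properties [18], and its losses have been analyzed in heavy traffic [14]. Kargahi and Movaghar [11] conjectured that, with exponential service, the EDF loss probability is smallest when deadlines are constant. Das, Jenkins and Sengupta [7] restate the conjecture and examine it by simulation. To our knowledge, both this conjecture and the multiserver FCFS question have remained open.

Theorem 3.1 settles both. No policy, under any patience distribution with mean $m$, starts its services stochastically earlier than FCFS does under constant patience $m$. The proof uses no steady-state formula. We give the scheduler full knowledge of the windows and then change their distribution one window at a time. Replacement of this kind goes back to Lindeberg, and McDiarmid [16] used it to compare percolation probabilities. The observation that makes it work here is that an extra window is useful exactly when it meets a set determined by the other windows. The chance of meeting that set is concave in the window's length.

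The comparison of two nonconstant distributions under FCFS needs a different argument. We examine customers only when they reach the head of the line, as is done in [3] and in perishable inventory models [12]. This allows two queues to be driven by the same exponential variables, and we show that one of them never falls behind the other. For equal means, the order that emerges is the reverse of the excess wealth order, which Inoue and Takine [9] used for one server in steady state. Monotonicity in the usual stochastic order was studied by Bhattacharya and Ephremides [4].

Section 2 describes the model and Section 3 states the results. Section 4 turns them into bounds on the abandonment probability. Proofs are in Section 5, with two steps deferred to the Appendix. Section 6 contains examples that mark the limits of the results, and Section 7 concludes.

### 1.1 Notation

We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. Vectors and sequences are ordered coordinatewise. A set $D\subset\mathbb R_+^n$ is a *lower set* if $0\le x\le y\in D$ implies $x\in D$. For random sequences, $T\le_{\rm st}T'$ means that copies of $T$ and $T'$ can be defined on one probability space so that $T_n\le T'_n$ for all $n$, almost surely. The quantile function of a distribution $G$ is $G^{-1}(p)=\inf\{x:G(x)\ge p\}$. The Erlang loss probability with $k$ servers and offered load $a$ is $B(k,a)$.

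## 2 The model basics

### 2.1 Random variables

Customers arrive at the points $a_1<a_2<\cdots$ of a Poisson process on $(0,\infty)$ with rate $\lambda$. Their patience times $d_i$ are i.i.d., independent of the arrivals, with distribution $G$ on $[0,\infty)$ and finite mean $m$. The *window* of customer $i$ is $I_i=[a_i,a_i+d_i]$. A customer whose service does not begin in its window abandons. The patience distribution enters our arguments through

$$H(x)=\mathbb E\min(d_1,x),\qquad x\in\mathbb R. \tag{1}$$

This function is concave and nondecreasing, equals $x$ for $x\le0$, has right derivative $1-G(x)$, and tends to $m$ as $x\to\infty$.

There are $k$ identical servers, all idle at time zero. Service is not interrupted. The $n$th customer *to enter service* holds a server for time $v_n\ge0$. The sequence $v=(v_n)$ is independent of the windows and is otherwise arbitrary. In statements about long-run performance, the $v_n$ are i.i.d. with mean $1/\mu\in(0,\infty)$.

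This convention covers the usual M/G/$k$+G model, in which i.i.d. requirements are attached to customers, whenever the scheduler does not see a requirement before starting it. In that case the requirements of successive entrants are again i.i.d. and independent of the windows; compare [18].

### 2.2 Schedules and policies

Given starting times $t_1,\dots,t_{n-1}$, the earliest time at which an $n$th service can begin is

$$r_n(t_1,\dots,t_{n-1})=\max\big\{t_{n-1},\ \text{the $k$th largest of } t_1+v_1,\dots,t_{n-1}+v_{n-1}\big\}. \tag{2}$$

Here $t_0=0$, and the second entry is zero if $n\le k$. The function $r_n$ is continuous and nondecreasing in the $t_j$ and $v_j$, and it is nonincreasing in $k$.

A *schedule* is a finite or infinite sequence of times $t_n$ and distinct customers $i_n$ such that

$$t_n\ge r_n(t_1,\dots,t_{n-1})\quad\text{and}\quad t_n\in I_{i_n}. \tag{3}$$

A *policy* is any random infinite schedule. We impose no adaptedness and no work conservation. A rule that stops serving can be prolonged to an infinite schedule, which only increases the number served.

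FCFS is the following policy. Set $i_0=0$ and $R_n=r_n(T_1,\dots,T_{n-1})$, and let

$$i_n=\min\{i>i_{n-1}:a_i+d_i\ge R_n\},\qquad T_n=\max(R_n,a_{i_n}). \tag{4}$$

EDF never idles a server while someone waits, and selects the waiting customer with the smallest $a_i+d_i$. It coincides with FCFS when patience is constant.

For a policy with starting times $T=(T_n)$, let $N(t)=\#\{n:T_n\le t\}$. Its throughput and abandonment probability are

$$\gamma=\limsup_{t\to\infty}N(t)/t,\qquad \alpha=1-\gamma/\lambda .$$

### 2.3 Deadlines to the end of service

The real-time literature also considers a preemptive exponential server whose customers leave at their deadlines even when in service. This system can be driven by a Poisson clock: at each tick, the customer in service, if any, completes.

More generally, let $C\subset(0,\infty)$ be any unbounded, locally finite random set of ticks that is independent of the windows, and assume $m>0$. In the *clock model*, a schedule consists of ticks $t_1<t_2<\cdots$ and distinct customers $i_n$ with $t_n\in I_{i_n}$. EDF gives each tick to the unserved customer present with the earliest deadline, if there is one. Throughput and abandonment are defined as above.

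### 2.4 Two orders for patience

Let $G_1,G_2$ have means $m_1,m_2$ and functions $H_1,H_2$ as in (1). The *increasing concave order* and the *total time on test order* [13] are defined by

$$G_1\le_{\rm icv}G_2\iff H_1(x)\le H_2(x)\ \text{ for all }x\ge0,$$

$$G_1\le_{\rm ttt}G_2\iff H_1(G_1^{-1}(p))\le H_2(G_2^{-1}(p))\ \text{ for all }p\in(0,1).$$

The point mass at $m$ is the largest distribution with mean $m$ in both orders, because $H(x)\le\min(x,m)$. The usual stochastic order implies $\le_{\rm ttt}$, which in turn implies $\le_{\rm icv}$.

## 3 Comparing the queues

### 3.1 The comparison theorems

Let $T^*$ and $\alpha^*$ be the starting times and the abandonment probability under FCFS when every patience time equals $m$. Our main result is the following.

**Theorem 3.1.** *Fix $\lambda$, $k$ and the law of $v$. Let $T$ be the starting times of any policy under any patience distribution with mean $m$. Then*

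$$T^*\le_{\rm st}T.$$

*In particular, if service times are i.i.d. with finite positive mean, then $\alpha\ge\alpha^*$ almost surely.*

The next result concerns EDF. Taking $G_2$ to be a point mass gives the conjecture of [11], for deadlines to either the beginning or the end of service.

**Theorem 3.2.** *Fix $\lambda$, and let $G_1\le_{\rm icv}G_2$ have positive means.*

1. *In the clock model, let $T^1$ come from any policy under $G_1$ and let $T^2$ come from EDF under $G_2$. Then $T^2\le_{\rm st}T^1$.*
2. *In the M/M/$k$+G queue under EDF, the abandonment probability with $G_2$ is at most that with $G_1$.*

For FCFS with general service, the increasing concave order is too weak, as Section 6 shows. The third result identifies the correct order.

**Theorem 3.3.** *Consider two FCFS queues with $\lambda_1\le\lambda_2$, $k_1\le k_2$, and $v^1_n\ge v^2_n$ for all $n$. If $G_1\le_{\rm ttt}G_2$, then $T^2\le_{\rm st}T^1$.*

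*Conversely, suppose $T^2\le_{\rm st}T^1$ whenever the two queues have one server, the same arrival rate, and the same deterministic service sequence. Then $G_1\le_{\rm ttt}G_2$.*

### 3.2 Preliminaries

We use two standard facts. The first is Strassen's theorem for sequences; see Theorem 1 and Proposition 2 of [10].

**Lemma 3.4** (Coupling from lower sets). *Let $T,T'$ be random sequences in $\mathbb R_+$. Suppose that*

$$\mathbb P\big((T'_1,\dots,T'_n)\in D\big)\le\mathbb P\big((T_1,\dots,T_n)\in D\big)$$

*for every $n$ and every closed lower set $D\subset\mathbb R^n_+$. Then $T\le_{\rm st}T'$.*

It is enough to check compact lower sets, since one may intersect $D$ with $[0,t]^n$ and let $t\to\infty$.

**Lemma 3.5** (Long-run rates). *With i.i.d. service times of finite mean, $N(t)/t$ converges almost surely to a positive constant under FCFS and under EDF. The same holds for EDF in the clock model with Poisson ticks.*

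Indeed, these systems regenerate when they empty. With service requirements attached to customers, nobody stays longer than their patience plus their requirement. In the clock model, nobody stays longer than their patience. Busy periods are therefore bounded by those of an M/G/$\infty$ queue with finite mean holding time, and the renewal reward theorem applies.

## 4 Bounds and interpretations

In this section service times are i.i.d. with mean $1/\mu$.

### 4.1 Bounds from the mean patience

Theorem 3.1, and Theorem 3.3 with $G_1$ concentrated at zero, show that every FCFS queue satisfies

$$\alpha^*\le\alpha\le B(k,\lambda/\mu).$$

The lower bound holds for all policies. For exponential service it is explicit [2, 19]:

$$\alpha^*=\frac{\dfrac{\lambda}{k\mu}\,e^{(\lambda-k\mu)m}}{B(k-1,\lambda/\mu)^{-1}+\lambda\displaystyle\int_0^\infty e^{\lambda\min(x,m)-k\mu x}\,dx}.$$

### 4.2 When exponential patience is conservative

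Suppose $G$ is new better than used in expectation, meaning that $m-H(x)\le m(1-G(x))$ for $x\ge0$. Then $H(G^{-1}(p))\ge mp$. The right side is the corresponding quantity for the exponential distribution with mean $m$. By Theorem 3.3, replacing $G$ with that exponential distribution can only increase FCFS abandonment, for every $k$ and every service distribution.

### 4.3 A distribution-free bound for one server

The following extends the extremal theorem of [9] from FCFS to all policies.

**Corollary 4.1.** *Let $k=1$, and choose the time unit so that $\mu=1$. For every service distribution, every patience distribution with mean $m$, and every policy,*

$$\alpha\ge1-\frac{M}{1+\lambda M},\qquad\text{where}\quad M=\sum_{j=0}^{\lfloor m\rfloor}\frac{(-\lambda(m-j))^j}{j!}\,e^{\lambda(m-j)} .$$

*Equality holds for FCFS with constant service and constant patience.*

### 4.4 Interpretation

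Why can the flexible customers not make up for the urgent ones? Think of the moments at which one more customer could be put to use. A customer who arrives in a gap between such moments is useful only if it lasts until the gap ends. For a gap of length $g$ and patience $d$, the useful arrival times have total length $\min(d,g)$. Patience beyond $g$ is wasted, so a fixed amount of patience does the most good when it is shared equally.

This reasoning applies to an optimal scheduler with full information. Such a scheduler is at least as good as any policy, and it is no better than FCFS when all windows have the same length.

## 5 Proof of the main results

We first compare what can be scheduled under two patience distributions. We then show that greedy rules attain the best schedules. Next we construct the coupling for FCFS. The theorems are proved at the end of the section.

### 5.1 Replacing the windows

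Let $\mathcal E\subset\mathbb R_+^n$ be compact. A family of closed intervals *realizes* $\mathcal E$ if there are $x\in\mathcal E$ and $n$ distinct members $J_1,\dots,J_n$ of the family with $x_j\in J_j$ for all $j$.

**Lemma 5.1** (Meeting a fixed set). *Let $K\subset[0,t]$ be compact. Let $U$ be uniform on $[0,t]$, and let $d$ be independent of $U$. If $G_1\le_{\rm icv}G_2$, then $\mathbb P([U,U+d]\cap K\ne\emptyset)$ is no larger when $d\sim G_1$ than when $d\sim G_2$.*

*Proof.* We may assume $K\neq\emptyset$. The open set $(0,\max K)\setminus K$ is a countable disjoint union of intervals $(l_j,u_j)$, and each $u_j$ belongs to $K$. The window meets $K$ if $U\in K$ and misses it if $U>\max K$. If $U\in(l_j,u_j)$, it meets $K$ exactly when $d\ge u_j-U$. With $|K|$ denoting Lebesgue measure,

$$t\,\mathbb P\big([U,U+d]\cap K\ne\emptyset\big)=|K|+\sum_j\int_0^{u_j-l_j}\mathbb P(d\ge x)\,dx=|K|+\sum_jH(u_j-l_j).$$

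The claim follows from $H_1\le H_2$. ∎

**Proposition 5.2** (Comparison of realizable sets). *If $G_1\le_{\rm icv}G_2$, then for every compact $\mathcal E\subset\mathbb R^n_+$,*

$$\mathbb P_{G_1}(\text{the windows realize }\mathcal E)\le\mathbb P_{G_2}(\text{the windows realize }\mathcal E).$$

*Proof.* Choose $t>0$ with $\mathcal E\subset[0,t]^n$. Only customers who arrive by time $t$ matter. Condition on their number $L$ and label them at random. Their windows are then independent, with left endpoints uniform on $[0,t]$. Since $\mathcal E$ is compact and there are finitely many ways to select $n$ windows, realizing $\mathcal E$ is a closed condition on the $2L$ endpoints.

Change the distributions of the $L$ lengths from $G_1$ to $G_2$, one at a time. We show that no change lowers the probability of realizing $\mathcal E$. Condition on the family $\omega$ of the other $L-1$ windows. If $\omega$ realizes $\mathcal E$, the conditional probability is one both before and after the change.

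Otherwise, let $K$ be the set of $s\in[0,t]$ for which $\omega$, together with the one-point window $[s,s]$, realizes $\mathcal E$. This set is compact. For any window $I$,

$$\omega\text{ together with }I\text{ realizes }\mathcal E\iff I\cap K\ne\emptyset. \tag{5}$$

To see this, note that a realization must use $I$ for some coordinate $x_j$, and then $x_j\in I\cap K$. Conversely, if $s\in I\cap K$, then $I$ can take the place of $[s,s]$.

The set $K$ depends only on $\omega$, which is independent of the window being changed. Lemma 5.1 and (5) complete the proof. ∎

### 5.2 Greedy schedules

**Lemma 5.3** (FCFS with equal windows). *If all patience times equal $m$, then every schedule of length $n$ satisfies $t_j\ge T^*_j$ for $j\le n$.*

*Proof.* Let $i'_1,\dots,i'_n$ be the customers of the schedule. Suppose $i'_j>i'_{j+1}$ for some $j$. Then

$$a_{i'_{j+1}}\le a_{i'_j}\le t_j\le t_{j+1}\le a_{i'_{j+1}}+m\le a_{i'_j}+m,$$

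so these two customers can be exchanged without changing any time. After finitely many exchanges, $i'_1<\dots<i'_n$. Set $i'_0=0$.

Let $i_j$ and $R_j$ be as in (4). We show by induction that $i_j\le i'_j$ and $T^*_j\le t_j$. If these inequalities hold before index $j$, then monotonicity of $r_j$ gives

$$R_j\le r_j(t_1,\dots,t_{j-1})\le t_j\le a_{i'_j}+m.$$

Also $i'_j>i'_{j-1}\ge i_{j-1}$. Thus $i'_j$ is a candidate in the minimum in (4), and $i_j\le i'_j$. Finally,

$$T_j^*=\max(R_j,a_{i_j})\le\max(t_j,a_{i'_j})=t_j.\qquad∎$$

The next lemma is Glover's rule for matching points to intervals [8]. We include its short proof.

**Lemma 5.4** (EDF in the clock model). *For arbitrary windows, the EDF times $T_j$ satisfy $T_j\le t_j$, $j\le n$, for every schedule of length $n$.*

*Proof.* It suffices to show that EDF serves the largest possible number of customers with the ticks in any interval $[0,t]$. Take any assignment of customers to those ticks. Let $c$ be the first tick at which it differs from EDF. The same customers are available to both at $c$, so EDF serves some customer $e$ there.

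If the other assignment leaves $c$ unused, give $c$ to $e$ and cancel any later service of $e$. Suppose instead that it gives $c$ to some $f\ne e$. If it never serves $e$, replace $f$ with $e$. If it serves $e$ at a later tick, exchange $e$ and $f$. The exchange is feasible because $f$ has arrived by $c$ and its deadline is no earlier than that of $e$.

In each case the number served does not decrease, and the assignment now agrees with EDF through $c$. Repeating this step finitely often proves the claim. ∎

### 5.3 Simplifying the FCFS queue

For $s\ge0$, define $\varphi_s$ on the range of $H$ by

$$\varphi_s(H(x))=H(x+s).$$

This is well defined because $H$ is strictly increasing until it reaches $m$, and constant afterwards. The range of $H$ is $(-\infty,m)$ or $(-\infty,m]$. The map $\varphi_s$ is nondecreasing and satisfies

$$\varphi_s\circ\varphi_u=\varphi_{s+u},\qquad \varphi_s(y)\ge y,\qquad \varphi_s(y-e)\ge\varphi_s(y)-e\quad(e\ge0). \tag{6}$$

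The last inequality is the concavity of $H$.

One may think of $y$ as a stock of customers who have not yet been examined. If the last $x$ time units of arrivals are unexamined, the expected number of them still present is $\lambda H(x)$. The map $\varphi_s$ describes how this stock grows over $s$ time units. The next proposition shows that each service removes an exponential amount of stock.

**Proposition 5.5** (The stock recursion). *Under FCFS there are i.i.d. unit exponential variables $E_n$, independent of $v$, such that, with $R_0=Y_0=0$,*

$$R_n=r_n(T_1,\dots,T_{n-1}),\qquad Y_n=\varphi_{R_n-R_{n-1}}(Y_{n-1})-\frac{E_n}{\lambda},\qquad T_n=R_n+Y_n^-. \tag{7}$$

*Proof.* Condition on $v$. Let $\mathcal F_t$ be generated by the arrivals up to time $t$ and their patience times. Put $b_0=0$ and $b_n=a_{i_n}$. By (4) and induction, $b_{n-1}$ is a stopping time and $R_n$ is $\mathcal F_{b_{n-1}}$-measurable.

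Given $\mathcal F_{b_{n-1}}$, the later customers with $a_i+d_i\ge R_n$ form a Poisson process with intensity $\lambda(1-G(R_n-a))$ at time $a$. This follows from the strong Markov property and thinning. The integrated intensity on $(b_{n-1},a]$ is

$$\lambda\big[H(R_n-b_{n-1})-H(R_n-a)\big],$$

which is continuous in $a$ and tends to infinity. The first point of this process is $b_n$. Therefore

$$E_n=\lambda\big[H(R_n-b_{n-1})-H(R_n-b_n)\big] \tag{8}$$

is unit exponential and independent of $\mathcal F_{b_{n-1}}$. It is also $\mathcal F_{b_n}$-measurable. Hence the $E_n$ are i.i.d., with a law that does not depend on $v$.

Set $Y_n=H(R_n-b_n)$. Since $R_n\ge T_{n-1}\ge R_{n-1}$, we have $H(R_n-b_{n-1})=\varphi_{R_n-R_{n-1}}(Y_{n-1})$. So (8) is the middle equation of (7). The last equation follows from $T_n=\max(R_n,b_n)$ and $H(x)^-=x^-$. ∎

For $y\le0$ we have $\varphi_s(y)=H(y+s)$. It follows that in (7), for $t\ge R_n$,

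$$t\ge T_n\iff\varphi_{t-R_n}(Y_n)\ge0. \tag{9}$$

The total time on test order says that one stock grows faster than another at every level. The following lemma is proved in the Appendix.

**Lemma 5.6** (Ordered growth). *If $G_1\le_{\rm ttt}G_2$, then $m_1\le m_2$. Moreover, $\varphi^1_s(y)\le\varphi^2_s(y)$ for all $s\ge0$, whenever $y<m_1$ or $y=0$.*

### 5.4 Coupled processes

The queue that is ahead draws on its stock earlier, so the two stocks must be compared at a common time.

**Proposition 5.7** (The lead is never lost). *Under the hypotheses of the first part of Theorem 3.3, solve (7) for both queues with the same sequence $(E_n)$. Then $T^2_n\le T^1_n$ for all $n$.*

*Proof.* We prove by induction that

$$R^2_n\le R^1_n,\qquad\varphi^2_{R^1_n-R^2_n}(Y^2_n)\ge Y^1_n,\qquad T^2_n\le T^1_n. \tag{10}$$

All quantities vanish for $n=0$. Since $Y^1_0=0$ and $Y^1_n<m_1$ for $n\ge1$, Lemma 5.6 applies at every $Y^1_n$.

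Assume (10) for all indices below $n$. The first inequality at index $n$ follows from the monotonicity properties of (2). For the second,

$$\begin{aligned}
\varphi^2_{R^1_n-R^2_n}(Y^2_n)
&\ge\varphi^2_{R^1_n-R^2_{n-1}}(Y^2_{n-1})-E_n/\lambda_2\\
&\ge\varphi^2_{R^1_n-R^1_{n-1}}(Y^1_{n-1})-E_n/\lambda_1\\
&\ge\varphi^1_{R^1_n-R^1_{n-1}}(Y^1_{n-1})-E_n/\lambda_1=Y^1_n .
\end{aligned}$$

The first line uses (6) and (7). The second uses the semigroup property, the induction hypothesis, and $\lambda_1\le\lambda_2$. The third is Lemma 5.6.

Now let both stocks grow until time $T^1_n$. By Lemma 5.6 and (9),

$$\varphi^2_{T^1_n-R^2_n}(Y^2_n)\ge\varphi^2_{T^1_n-R^1_n}(Y^1_n)\ge\varphi^1_{T^1_n-R^1_n}(Y^1_n)\ge0.$$

Applying (9) to the second queue gives $T^2_n\le T^1_n$. ∎

### 5.5 Completing the proofs

*Proof of Theorem 3.1.* Fix $n$ and a compact lower set $D\subset\mathbb R_+^n$. Condition on $v$, which does not change the law of the windows. Define the compact set

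$$\mathcal E=\{x\in D: x_j\ge r_j(x_1,\dots,x_{j-1})\text{ for all }j\le n\}.$$

The windows realize $\mathcal E$ exactly when some schedule of length $n$ has its times in $D$. Let $\delta_m$ be the point mass at $m$. Conditionally on $v$,

$$\begin{aligned}
\mathbb P\big((T_1,\dots,T_n)\in D\big)
&\le\mathbb P_G(\text{the windows realize }\mathcal E)\\
&\le\mathbb P_{\delta_m}(\text{the windows realize }\mathcal E)\\
&\le\mathbb P\big((T^*_1,\dots,T^*_n)\in D\big).
\end{aligned}\tag{11}$$

The first inequality holds because a policy is a schedule. The second is Proposition 5.2. The third follows from Lemma 5.3, because $D$ is a lower set.

Average over $v$ and apply Lemma 3.4 to obtain $T^*\le_{\rm st}T$. Under the resulting coupling, $N(t)\le N^*(t)$ for all $t$. By Lemma 3.5, $\alpha^*$ is a constant, so $\alpha\ge\alpha^*$ almost surely. ∎

*Proof of Theorem 3.2.* For part 1, condition on $C$. Let $\mathcal E$ be the finite set of strictly increasing vectors in $D$ with entries in $C$. The chain (11) holds with $G_1,G_2,T^1,T^2$ in place of $G,\delta_m,T,T^*$, and with Lemma 5.4 in place of Lemma 5.3. Average over $C$ and apply Lemma 3.4.

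For part 2, consider EDF in the clock model with Poisson ticks of rate $k\mu$. Let $\beta(G)<\infty$ be the mean time from an arrival to the empty system until the system is next empty. Empty periods have mean $1/\lambda$, so the throughput is

$$k\mu\,\frac{\lambda\beta(G)}{1+\lambda\beta(G)}.$$

This is strictly increasing in $\beta(G)$. Part 1 therefore gives $\beta(G_1)\le\beta(G_2)$.

Now consider the M/M/$k$+G queue. While someone is waiting, all servers are busy, and the waiting room evolves exactly as this clock model does. Deleting the periods with a nonempty waiting room leaves the Erlang loss chain on $\{0,\dots,k\}$. Its stationary weights are $w_j=(\lambda/\mu)^j/j!$. The deleted periods begin at rate $\lambda$ while the chain is in state $k$, and their mean length is $\beta(G)$. The throughput of the queue is thus

$$\mu\,\frac{\sum_{j=0}^kj\,w_j+k\,\lambda\beta(G)w_k}{\sum_{j=0}^kw_j+\lambda\beta(G)w_k}.$$

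This is increasing in $\beta(G)$, which proves part 2. ∎

*Proof of Theorem 3.3.* The first part follows from Propositions 5.5 and 5.7. The converse is proved in the Appendix. ∎

*Proof of Corollary 4.1.* By Theorem 3.1, it suffices to treat FCFS with constant patience. Then $H(x)=\min(x,m)$, and (8) becomes

$$b_n=\max(b_{n-1},R_n-m)+E_n/\lambda,\qquad T_n=\max(R_n,b_n),\qquad R_{n+1}=T_n+v_n .$$

By induction, $b_n$ and $T_n$ are convex functions of $v$ for fixed $(E_j)$. Jensen's inequality shows that $\mathbb ET_n$ is smallest when $v_j\equiv1$. Moreover, $T_n\le\sum_{j\le n}(v_j+E_j/\lambda)$, so $T_n/n$ is uniformly integrable. By Lemma 3.5, $\mathbb ET_n/n\to1/\gamma$. Constant service therefore maximizes $\gamma$.

It remains to evaluate this queue. We use the level crossing equation for the virtual waiting time (see [1]), and keep $G$ general for use in Section 6. Let $\pi_0$ be the idle probability. Let $\lambda\pi_0F(x)$ be the rate of customers who are served after waiting at most $x$. With unit service times, the virtual waiting time has density $\lambda\pi_0[F(x)-F(x-1)]$ on $(0,\infty)$. Hence $F(x)=0$ for $x<0$, $F(0)=1$, and

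$$F'(x)=\lambda(1-G(x))\,[F(x)-F(x-1)]\quad\text{for almost every }x>0. \tag{12}$$

Since $\gamma=\lambda\pi_0F(\infty)=1-\pi_0$,

$$\alpha=1-\frac{F(\infty)}{1+\lambda F(\infty)}. \tag{13}$$

For $G=\delta_m$, solving (12) on successive unit intervals gives $F(\infty)=F(m)=M$. ∎

## 6 Numerical results

The first example shows that less variable patience does not always reduce abandonment, although constant patience is always best. Take FCFS with one server and unit service times. Consider three distributions with mean $5/4$:

$$G_0=\delta_{5/4},\qquad G_1=\tfrac12\delta_{1/2}+\tfrac12\delta_2,\qquad G_2=\tfrac14\delta_0+\tfrac14\delta_1+\tfrac12\delta_2 .$$

Each is a mean-preserving spread of the one before. Solving (12) gives

$$\begin{aligned}
F_0(\infty)&=e^{5\lambda/4}-\tfrac\lambda4e^{\lambda/4},\\
F_1(\infty)&=e^{5\lambda/4}-(1+\tfrac\lambda4)e^{3\lambda/4}+e^{\lambda/2},\\
F_2(\infty)&=e^{5\lambda/4}-2e^{3\lambda/4}+2e^{\lambda/2}.
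\end{aligned}$$

Thus $F_2(\infty)-F_1(\infty)=e^{3\lambda/4}(e^{-\lambda/4}-1+\lambda/4)>0$. By (13), the more variable distribution $G_2$ loses strictly fewer customers than $G_1$ at every arrival rate. So $\le_{\rm ttt}$ cannot be replaced by $\le_{\rm icv}$ in Theorem 3.3, even in steady state. The table gives values of (13).

| $\lambda$ | $G_0$ | $G_1$ | $G_2$ | $B(1,\lambda)$ |
|---|---|---|---|---|
| 0.5 | 0.073 | 0.138 | 0.134 | 0.333 |
| 1 | 0.240 | 0.286 | 0.281 | 0.500 |
| 2 | 0.521 | 0.529 | 0.527 | 0.667 |

The second example shows that Theorem 3.1 does not extend to all renewal arrival processes. Let customers arrive at integer times to one FCFS server with service time $3/2$. With constant patience $2/5$, every second customer abandons.

Now let patience be $1/2$ with probability $4/5$ and zero otherwise, so that its mean is unchanged. A cycle contains three arrivals with probability $4/5$ and two otherwise, and exactly one of them abandons. The abandonment probability is $5/14$, which is less than $1/2$.

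## 7 Conclusions and extensions

With Poisson arrivals and a given mean patience, the least possible abandonment is attained by constant patience and FCFS. A staffing level that fails in the M/G/$k$+D queue therefore fails under every patience distribution with that mean. Reordering customers, idling, and forecasting arrivals cannot repair it.

The proof of Theorem 3.1 uses only the continuity and monotonicity of $r_n$ and the bound $r_n\ge t_{n-1}$. It applies to any service facility with these properties. Theorem 3.2 also has an inventory reading. If windows are the shelf lives of items supplied at Poisson times, and ticks are demands, then a fixed shelf life fills the most demand for every independent demand process.

One extremal question remains open. We have not determined whether constant *service* is also best when $k\ge2$ and patience is constant. The argument for Corollary 4.1 does not apply, because (2) is then no longer convex in the service times.

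## References

1. F. Baccelli, P. Boyer and G. Hébuterne. Single-server queues with impatient customers. *Advances in Applied Probability*, 16:887–905, 1984.
2. F. Baccelli and G. Hébuterne. On queues with impatient customers. In *Performance '81*, 159–179. North-Holland, 1981.
3. R. Bekker, G. M. Koole, B. F. Nielsen and T. B. Nielsen. Queues with waiting time dependent service. *Queueing Systems*, 68:61–78, 2011.
4. P. P. Bhattacharya and A. Ephremides. Stochastic monotonicity properties of multiserver queues with impatient customers. *Journal of Applied Probability*, 28:673–682, 1991.
5. N. K. Boots and H. Tijms. A multiserver queueing system with impatient customers. *Management Science*, 45:444–448, 1999.
6. O. J. Boxma and P. R. de Waal. Multiserver queues with impatient customers. Technical report, CWI, Amsterdam, 1993.
7. S. Das, L. Jenkins and D. Sengupta. Comparison of loss ratios of different scheduling algorithms. arXiv:1101.1466, 2011.
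8. F. Glover. Maximum matching in a convex bipartite graph. *Naval Research Logistics Quarterly*, 14:313–316, 1967.
9. Y. Inoue and T. Takine. The M/D/1+D queue has the minimum loss probability among M/G/1+G queues. *Operations Research Letters*, 43:629–632, 2015.
10. T. Kamae, U. Krengel and G. L. O'Brien. Stochastic inequalities on partially ordered spaces. *Annals of Probability*, 5:899–912, 1977.
11. M. Kargahi and A. Movaghar. A method for performance analysis of earliest-deadline-first scheduling policy. *Journal of Supercomputing*, 37:197–222, 2006.
12. H. Kaspi and D. Perry. Inventory systems of perishable commodities. *Advances in Applied Probability*, 15:674–685, 1983.
13. S. C. Kochar, X. Li and M. Shaked. The total time on test transform and the excess wealth stochastic orders of distributions. *Advances in Applied Probability*, 34:826–845, 2002.
14. Ł. Kruk, J. Lehoczky, K. Ramanan and S. Shreve. Heavy traffic analysis for EDF queues with reneging. *Annals of Applied Probability*, 21:484–545, 2011.
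15. A. Mandelbaum and S. Zeltyn. The impact of customers' patience on delay and abandonment: some empirically-driven experiments with the M/M/n+G queue. *OR Spectrum*, 26:377–411, 2004.
16. C. McDiarmid. Clutter percolation and random graphs. *Mathematical Programming Study*, 13:17–25, 1980.
17. A. Movaghar. On queueing with customer impatience until the end of service. *Stochastic Models*, 22:149–173, 2006.
18. S. S. Panwar, D. Towsley and J. K. Wolf. Optimal scheduling policies for a class of queues with customer deadlines to the beginning of service. *Journal of the ACM*, 35:832–844, 1988.
19. S. Zeltyn and A. Mandelbaum. Call centers with impatient customers: many-server asymptotics of the M/M/n+G queue. *Queueing Systems*, 51:361–402, 2005.

## Appendix

*Proof of Lemma 5.6.* Letting $p\uparrow1$ in the definition of $\le_{\rm ttt}$ gives $m_1\le m_2$. For $\ell=1,2$, the inverse $H_\ell^{-1}$ is defined and convex on $(-\infty,m_\ell)$. Its right derivative is $1/c_\ell$, where

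$$c_\ell(y)=1-G_\ell(H_\ell^{-1}(y))>0.$$

We claim that $c_1(y)\le c_2(y)$ for $y<m_1$. Put $x_\ell=H_\ell^{-1}(y)$. If the claim fails, choose $p$ with $G_1(x_1)<p<G_2(x_2)$. Then $G_1^{-1}(p)>x_1$ and $G_2^{-1}(p)\le x_2$. Since $H_1(x_1)=y<m_1$,

$$H_1(G_1^{-1}(p))>y\ge H_2(G_2^{-1}(p)),$$

which contradicts $G_1\le_{\rm ttt}G_2$.

If $\varphi^1_s(y)=y$, the lemma follows from (6). This includes the case $y=0=m_1$. Otherwise, take any $y'$ with $y\le y'<\varphi^1_s(y)$. Then $y'<m_1$, and integrating $1/c_2\le1/c_1$ gives

$$H_2^{-1}(y')-H_2^{-1}(y)\le H_1^{-1}(y')-H_1^{-1}(y)\le s.$$

Hence $\varphi^2_s(y)\ge y'$. Let $y'\uparrow\varphi^1_s(y)$. ∎

*Proof of the converse in Theorem 3.3.* Suppose $G_1\le_{\rm ttt}G_2$ fails. We construct a service sequence under which the first queue builds up more stock than the second, and then has to spend it at once.

Choose $p\in(0,1)$ with

$$y:=H_2(G_2^{-1}(p))<H_1(G_1^{-1}(p)),$$

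and put $q=1-p$. To the right of $G_2^{-1}(p)$, the slope of $H_2$ is at most $q$. So $\varphi^2_s(y)\le y+qs$ for all $s\ge0$. On the other hand, $H_1^{-1}(y)<G_1^{-1}(p)$, so the right derivative of $H_1$ at $H_1^{-1}(y)$ exceeds $q$. We may therefore fix $s>0$ with

$$\eta:=\varphi^1_s(y)-y-qs>0.$$

For $\ell=1,2$, define $z^\ell_0=0$ and $z^\ell_i=(\varphi^\ell_s(z^\ell_{i-1})-qs)^+$. By monotonicity, $z^2_i\le y$ for all $i$. By (6),

$$\varphi^1_s(z)-qs\ge z+\eta\quad\text{for }z\le y. \tag{14}$$

There is therefore a first index $j$ with $z^1_j>y$. Choose $y'\in(y,z^1_j)$.

Take $\lambda$ large and let $L=\lfloor\lambda qs\rfloor$. In both single-server queues, set $v_n=s$ for $n=1,1+L,\dots,1+(j-1)L$, and $v_n=0$ otherwise. Put $Z_n=Y_n^+$. By (7), $Z_1=0$ and $T_1=E_1/\lambda$. For $n\ge2$,

$$Z_n=\big(\varphi_{v_{n-1}}(Z_{n-1})-E_n/\lambda\big)^+,\qquad T_n=T_{n-1}+v_{n-1}+\big(E_n/\lambda-\varphi_{v_{n-1}}(Z_{n-1})\big)^+ .$$

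Let $\Sigma_i$ be the sum of $E_n/\lambda$ over $1+(i-1)L<n\le1+iL$. Composing the recursion over this block gives, for $i\le j$,

$$\begin{aligned}
Z_{1+iL}&=\big(\varphi_s(Z_{1+(i-1)L})-\Sigma_i\big)^+,\\
T_{1+iL}&=T_{1+(i-1)L}+s+\big(\Sigma_i-\varphi_s(Z_{1+(i-1)L})\big)^+ .
\end{aligned}$$

The same formulas, with $s$ replaced by zero, hold for a final block of $\lfloor\lambda y'\rfloor$ customers.

As $\lambda\to\infty$, each $\Sigma_i$ tends to $qs$ in probability, and the sum for the final block tends to $y'$. The maps $\varphi_s$ are continuous by (6). With $n=1+jL+\lfloor\lambda y'\rfloor$, it follows that

$$T^\ell_n\to js+\sum_{i=1}^j\big(qs-\varphi^\ell_s(z^\ell_{i-1})\big)^++(y'-z^\ell_j)^+\quad\text{in probability.}$$

For $\ell=1$ the limit equals $js$, by (14) and the choice of $y'$. For $\ell=2$ it is at least $js+y'-y>js$. Hence $T^2\le_{\rm st}T^1$ fails for large $\lambda$. ∎
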